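\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf On integrability of cubic multi-component short-pulse equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for a cubic system of any number of coupled short-pulse equations to have a nondegenerate higher symmetry, and we obtain a commuting hierarchy and a zero-curvature representation for every such system. We list all two-component cases, the Yao--Zeng system being one of them. The isotropic vector short-pulse equation violates the conditions, although it passes the Painlev\'{e} test.
\end{abstract}

\bigskip \bigskip \bigskip

Light pulses of a few cycles in a cubically nonlinear fiber are modelled by the short pulse equation (SPE)
\begin{equation}
u_{xt} = u + \tfrac{1}{6} \left( u^3 \right)_{xx}
\label{spe}
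\end{equation}
of Sch\"{a}fer and Wayne \cite{SW}, which had appeared earlier in differential geometry \cite{R}. It has a zero-curvature representation (ZCR), a transformation to the sine-Gordon equation \cite{SS}, and a bi-Hamiltonian structure \cite{B}. Its scalar relatives are well understood. According to the classification of Hone, Novikov and Wang \cite{HNW}, the only other integrable equation whose nonlinearity is a combination of $u^2u_{xx}$ and $uu_x^2$ is, up to scaling, the modified SPE \cite{S2}
\begin{equation}
u_{xt} = u + u^2 u_{xx} + u u_x^2 .
\label{mspe}
\end{equation}

Polarized pulses require several components, and here the known results concern particular systems and families. Integrable examples were constructed in \cite{PKB,DMH,YZ,M1,F1,F2,M2,P}; see \cite{HT} for recent work. Brunelli and Sakovich \cite{BS1} established the integrability of the Yao--Zeng system (YZS)
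\begin{equation}
u_{xt} = u + \tfrac{1}{6} \left( u^3 \right)_{xx} , \qquad v_{xt} = v + \tfrac{1}{2} \left( u^2 v_x \right)_x
\label{yzs}
\end{equation}
by deriving its ZCR from that of the perturbed SPE, and they found bi-Hamiltonian structures of several two-component systems \cite{BS2}. Popowicz \cite{P} embedded the YZS and the systems of Feng and Matsuno in one four-component system. Sakovich \cite{S1} showed that the system for an isotropic fiber,
\begin{equation}
u_{xt} = u + \tfrac{1}{6} \left( u^3 + u v^2 \right)_{xx} , \qquad v_{xt} = v + \tfrac{1}{6} \left( u^2 v + v^3 \right)_{xx} ,
\label{iso1}
\end{equation}
and its limit for small $v$,
\begin{equation}
u_{xt} = u + \tfrac{1}{6} \left( u^3 \right)_{xx} , \qquad v_{xt} = v + \tfrac{1}{6} \left( u^2 v \right)_{xx} ,
\label{iso2}
\end{equation}
pass the Painlev\'{e} test, and he posed the problem of finding their Lax pairs and higher symmetries. These two systems have since been counted among the integrable ones \cite{BS2,P}.

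In this paper we decide the integrability of every system
\begin{equation}
w_{xt} = w + F , \qquad F = \bigl( A(w) w_x \bigr)_x - S(w_x) w ,
\label{sys}
\end{equation}
where $w$ takes values in $V=\mathbb{C}^N$, $N$ is arbitrary, and $A$ and $S$ are $N\times N$ matrices of quadratic forms. Any homogeneous cubic nonlinearity with two $x$-derivatives in each term can be written in this way, so the class contains all the examples just mentioned. We denote by $A(a,b)$ and $S(a,b)$ the symmetric bilinear maps with $A(a,a)=A(a)$ and $S(a,a)=S(a)$, and we put $p=w_x$ and
\begin{equation}
C = A + S , \qquad L(a,b) c = C(b,c) a - C(a,c) b , \qquad W = C + L .
\label{clw}
\end{equation}
Then $\{a,b,c\}=W(a,b)c$ is the unique triple product that is symmetric in $a,c$ and satisfies $\{a,a,c\}=C(a)c$.

By a symmetry we mean a formal power series $G$ in $w$ and its $x$- and $t$-derivatives, with constant coefficients, such that $D_xD_tG=G+F'[G]$ by virtue of \eqref{sys}. Here $D_x$ and $D_t$ are the total derivatives and the prime is the Fr\'{e}chet derivative. We call \eqref{sys} \emph{integrable} if it has at least one nondegenerate higher symmetry, that is, a symmetry whose linear part is $\Lambda\partial_x^nw$ or $\Lambda\partial_t^nw$ with $n\geq2$ and $\det\Lambda\neq0$. (Without the last requirement, an integrable subsystem could suffice.) Our main result is the following.

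{\em The system \eqref{sys} is integrable if and only if
\begin{itemize}
\item[\rm(i)] $Mw_x$ is a symmetry for every constant matrix $M=A(a,b)$;
\item[\rm(ii)] the entries of $\rho=S(w_x)$ are conserved densities;
\item[\rm(iii)] the product $\{a,b,c\}$ makes $V$ a Jordan triple system, that is,
\begin{equation}
[ W(a,b) , W(c,d) ] = W \bigl( W(a,b) c , d \bigr) - W \bigl( c , W(b,a) d \bigr) .
\label{jts}
\end{equation}
\end{itemize}
In this case it has commuting local symmetries $\partial_x^nw+\dotsb$ of all odd orders $n$, holomorphic near $w_x=0$, and the ZCR \eqref{xt} below, whose parameter is essential.}

We prove the necessity, then the sufficiency, and then construct the ZCR. After that we solve the conditions for $N=2$ and return to \eqref{iso1} and \eqref{iso2}. We use the symbolic method \cite{SaW,MN} and the idea of Zakharov and Schulman \cite{ZS} that obstructions to integrability live on resonance manifolds. Our induction resembles the study of tree amplitudes through their poles and special limits \cite{G,DP}. Jordan structures were brought into the theory of multi-component integrable equations by Svinolupov \cite{Sv}.

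Let us first write (i) and (ii) as quadratic identities for the coefficients. With $\Delta(a,b)=A(a,Mb)-MA(a,b)$ we have
\begin{align*}
F'[Mp] - M D_x F = {} & D_x \bigl( 2 \Delta(w,p) p + [A(w),M] p_x \bigr) \\
& - 2 \bigl( S(p,Mp_x) - M S(p,p_x) \bigr) w - [S(p),M] p .
\end{align*}
Hence (i) means that every value $M$ of $A$ satisfies
\begin{equation}
\begin{gathered}
{}[ M , A(a) ] = 0 , \qquad [ S(a) , M ] a = 2 \Delta(a,a) a , \\
S(a,Mb) c - M S(a,b) c = \Delta(c,a) b + \Delta(c,b) a .
\end{gathered}
\label{id1}
\end{equation}
In particular, $S(a,Mb)=S(Ma,b)$ and $S(a,Ma)a=S(a)Ma$. The first of these relations gives
\begin{equation}
\begin{gathered}
D_t \rho = D_x \varphi - 2 S \bigl( p , S(p) w - A(p,w) p \bigr) , \\
\varphi = S(w) + S \bigl( p , A(w) p \bigr) .
\end{gathered}
\label{cl}
\end{equation}
A nonzero function of $w$ and $p$ that is cubic in $p$ is not a total $x$-derivative. Given (i), the condition (ii) is therefore equivalent to
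\begin{equation}
S \bigl( a , S(a) b - A(a,b) a \bigr) = 0 .
\label{id2}
\end{equation}

\medskip

We now pass to symbols. The symbol $G_m(k_1,a_1;\dots;k_m,a_m)$ of an expression of degree $m$ in $w,w_x,\dots$ is the coefficient of $\epsilon_1\dotsm\epsilon_m\exp(sx)$ obtained by substituting $w=\sum_i\epsilon_ia_i\exp(k_ix)$. Here and below, in each degree $m$,
\[
s = k_1 + \dots + k_m , \qquad k_0 = - s , \qquad \pi = k_1 \dotsm k_m .
\]
Thus $D_x$ is multiplication by $s$, and the symbol of $F$ is
\begin{equation}
F = 2 \sum_{\text{cyclic}} \bigl( s k_3 A(a_1,a_2) a_3 - k_1 k_2 S(a_1,a_2) a_3 \bigr) .
\label{fs}
\end{equation}
The symbol of $G'[H]$ is $\sum_IG(k_I,H(I);I^c)$. The sum runs over nonempty subsets $I$ of $\{1,\dots,m\}$, $k_I=\sum_{i\in I}k_i$, and a subset written as an argument stands for the corresponding pairs $(k_i,a_i)$. This formula makes sense for series $G_1+G_2+\dotsb$ of symbols rational in the $k_i$, and such series form a Lie algebra with $[G,H]=G'[H]-H'[G]$. The system \eqref{sys} becomes $w_t=K=K_1+K_3$, with $K_1=a_1/k_1$ and $K_3=F/s$, and $D_tG=G'[K]$. A symmetry becomes a series that commutes with $K$ and whose denominators are products of sums $k_I$.

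Let $\sigma_j$ be the elementary symmetric polynomials of $k_0,\dots,k_m$, and let
\[
\Omega = \sigma_m = \pi \Bigl( 1 - s \sum_{i=1}^m k_i^{-1} \Bigr) , \qquad P_n = - \sum_{i=0}^m k_i^n \quad (n \text{ odd}) .
\]
The equation $[K,H]=0$ is the recursion
\begin{equation}
\Omega H_m = \pi Q_m , \qquad Q_m = s [ H_{m-2} , K_3 ] \qquad (m \geq 2 , \; H_0=0).
\label{rec}
\end{equation}
So each linear part $H_1$ extends to exactly one series commuting with $K$, and this series has terms of odd degrees only. By the Jacobi identity, two such series commute whenever their linear parts do. For odd $n\geq3$, let $H^{(n)}$ be the series with linear part $\partial_x^nw$, so that $[H^{(n)}_1,G_m]=P_nG_m$. From now on, $H$ and $Q$ without a superscript refer to $n=3$.

Call a symbol \emph{regular} if it is a polynomial divisible by $\pi$, which means that it represents a polynomial in $p,p_x,\dots$. Brackets of regular symbols are regular, and $Q_m^{(n)}$ is a polynomial if $H^{(n)}_{m-2}$ is regular. For $m=3$ we have $Q_3^{(n)}=P_nF$, and $\Omega=-(k_1+k_2)(k_1+k_3)(k_2+k_3)$ divides $P_n$. Hence all $H_3^{(n)}$ are regular, and
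\begin{equation}
H_3 = - 3 \pi F = - 3 s \pi K_3 .
\label{h3}
\end{equation}
For $m\geq5$ the polynomial $\Omega$ is irreducible. Indeed, $-\Omega=\tilde\sigma k_m^2+\tilde s\tilde\sigma k_m+\tilde s\tilde\pi$, where $\tilde s$, $\tilde\pi$ and $\tilde\sigma=\tilde\pi\sum_{i=1}^{m-1}k_i^{-1}$ are formed from $k_1,\dots,k_{m-1}$. The polynomial $\tilde\sigma$ is multilinear, hence square-free, and it is coprime to $\tilde s\tilde\pi$. Eisenstein's criterion applies, with the order of the coefficients reversed.

\medskip

To prove the necessity of (i)--(iii), let $G$ be a nondegenerate higher symmetry, so that $G_1=k_1^n\Lambda a_1$ with $|n|\geq2$. The fifth-degree part of $[G,H]=0$ is
\[
[ G_1 , H_5 ] = P_3 G_5 - [ G_3 , H_3 ] ,
\]
and its right-hand side has no pole along the hypersurface $\Omega=0$. The left-hand side is the tensor $H_5$ multiplied by a matrix whose eigenvalues have the form $\sum_{i=0}^5\pm\mu_ik_i^n$, where the $\mu_i\neq0$ are eigenvalues of $\Lambda$. None of these functions vanishes identically on $\Omega=0$. For $n\geq2$ this is seen on the subspace $k_4=k_5=0$. The case $n\leq-2$ follows because $k_i\mapsto1/k_i$, $0\leq i\leq5$, is a birational involution of the hypersurface. Since $\Omega$ is irreducible, $H_5$ has no pole there either. Consequently $Q_5$ vanishes on $\Omega=0$. We shall evaluate $Q_5$ on three kinds of linear subspaces of this hypersurface, and they will give the three conditions.

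The first two evaluations can be made for any $m\geq5$ such that $H_{m-2}$ is regular. In $Q_m=sH_{m-2}'[K_3]-F'[H_{m-2}]$, a term vanishes at $k_i=0$ if $(k_i,a_i)$ is itself an argument of $H_{m-2}$. The remaining terms are read off from \eqref{fs}:
\begin{align}
Q_m \big|_{k_1=k_2=0} & = 2 s [ H_{m-2} , M w_x ] , \qquad M = A(a_1,a_2) ,
\label{soft1} \\
Q_m \big|_{k_0=k_1=0} & = - 2 \sum_{j=2}^m k_j^2 S \bigl( a_j , H_{m-2}(I_j) \bigr) a_1 = \rho'[H_{m-2}] \, a_1 ,
\label{soft2}
\end{align}
where $I_j=\{2,\dots,m\}\setminus\{j\}$. Take $m=5$ and use \eqref{h3}. Then \eqref{soft1} is a nonzero multiple of $[K_3,Mw_x]$, and its vanishing is (i). The expression \eqref{soft2} becomes $3k_2k_3k_4k_5\,\rho'[K_3]a_1$. It vanishes exactly when the polynomial symbol $\rho'[K_3]$ is divisible by the sum of its wave numbers, that is, when it represents a total derivative. Since $\rho'[K_1]=D_xS(w)$, this is (ii).

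Assume (i) and (ii), and consider the subspaces on which $k_0,\dots,k_5$ form three opposite pairs. By symmetry and homogeneity, it is enough to take the arguments $(\alpha,a;-\alpha,b;\beta,c;-\beta,d;1,e)$. Put $(Z_0,Z_1,Z_2)=(A,L,S)$. From \eqref{fs},
\begin{equation}
K_3 ( \alpha , a ; - \alpha , b ; \gamma , e ) = 2 \sum_{i=0}^2 \alpha^i \gamma^{1-i} Z_i(a,b) e .
\label{r}
\end{equation}
For $0\leq i,j\leq2$ we introduce the matrices
\begin{align*}
U_{ij} & = Z_j \bigl( Z_i(a,b) c , d \bigr) - (-1)^i Z_j \bigl( c , Z_i(a,b) d \bigr) , \\
\Gamma_{ij} & = [ Z_j(c,d) , Z_i(a,b) ] .
\end{align*}
A star will denote the exchange of $(\alpha,a,b)$ with $(\beta,c,d)$, so that $\Gamma_{ij}^*=-\Gamma_{ji}$. Evaluate $[K_3,A(a,b)w_x]=0$ at $(\beta,c;-\beta,d;1,e)$, and evaluate $\rho'[K_3]$ at $(\alpha,a;-\alpha,b;\beta,c;-\beta,d)$, where it vanishes. Comparing powers of $\alpha$ and $\beta$, we get
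\begin{equation}
\Gamma_{00} = U_{00} + \Gamma_{01} = U_{01} + \Gamma_{02} = U_{02} = 0 , \qquad U_{12} + U_{22}^* = 0 .
\label{known}
\end{equation}
Next, \eqref{h3} gives
\[
Q_5 = - 3 s \sum_{|I|=3} k_I ( s \pi_{I^c} - \pi_I ) K_3 \bigl( k_I , K_3(I) ; I^c \bigr) , \qquad \pi_I=\prod_{i\in I}k_i .
\]
At our point, the four subsets that contain neither $\{1,2\}$ nor $\{3,4\}$ have $s\pi_{I^c}=\pi_I$. The other six give $Q_5=12\alpha^2\beta^2Ee$, where
\begin{gather*}
E = ( \alpha^{-2} - 1 ) U + ( \beta^{-2} - 1 ) U^* + ( \alpha^{-2} - \beta^{-2} ) \Gamma , \\
U = \sum_{i,j} \alpha^i \beta^{1-i+j} U_{ij} , \qquad \Gamma = \sum_{i,j} \alpha^i \beta^j \Gamma_{ij} .
\end{gather*}
On the other hand, the right-hand side of \eqref{jts} minus its left-hand side is $\sum_{i,j}(U_{ij}+\Gamma_{ij})$. By \eqref{known} this equals $J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1 & = U_{10} + U_{12} + \Gamma_{10} + \Gamma_{12} , & J_2 & = U_{11} + \Gamma_{11} , \\
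J_3 & = U_{20} + U_{22} + \Gamma_{21} , & J_4 & = U_{21} + \Gamma_{20} + \Gamma_{22} .
\end{align*}
These four terms have different pairs of parities under $a\leftrightarrow b$ and $c\leftrightarrow d$, so (iii) means that each of them is zero. Since $E^*=E$, we need the coefficients $E_{i,j}$ of $\alpha^i\beta^j$ in $E$ only for $i\leq j$. The coefficients $E_{-2,j}$, $E_{0,3}$ and $E_{1,2}$ vanish by \eqref{known}, and the same relations reduce the remaining ones to
\begin{align*}
E_{-1,0} & = U_{10} + U_{20}^* + \Gamma_{10} = J_1 + J_3^* , \\
E_{-1,1} & = U_{11} + \Gamma_{11} = J_2 , \\
E_{-1,2} & = U_{12} - U_{20}^* + \Gamma_{12} = - J_3^* , \\
E_{0,0} & = U_{21} + U_{21}^* + \Gamma_{20} - \Gamma_{02} = J_4 + J_4^* , \\
E_{0,1} & = U_{22} - U_{00} - U_{10}^* + \Gamma_{21} = - J_1^* , \\
E_{0,2} & = - U_{01} - U_{21}^* + \Gamma_{22} = - J_4^* , \\
E_{1,1} & = - U_{11} - U_{11}^* = - J_2 - J_2^* .
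\end{align*}
Thus, given (i) and (ii), $Q_5$ vanishes on the subspaces of opposite pairs if and only if (iii) holds. The necessity is proved.

\medskip

Conversely, suppose that (i)--(iii) hold. We show by induction on $m$ that all the symbols $H_m^{(n)}$ are regular. Let $m\geq5$ be odd, and let the claim hold in lower degrees for all odd $n$. Multiplying the part of degree $m$ of $[H,H^{(n)}]=0$ by $\Omega/\pi$, we obtain
\begin{equation}
P_3 Q_m^{(n)} \equiv P_n Q_m \pmod{\Omega} .
\label{cong}
\end{equation}
It is therefore sufficient to prove that $\Omega$ divides $Q_m$. This takes three steps.

First, the components of $Q_m$ belong to the ideal $\mathcal{I}=(\Omega,P_3)$ of $\mathbb{C}[k_1,\dots,k_m]$. The two generators are coprime, so all associated primes of $\mathcal{I}$ have codimension two, by Macaulay's unmixedness theorem \cite[Ch.~18]{E}. For $m=5$ we have $\mathcal{I}=(\sigma_5,\sigma_3)$. As $\sigma_1=0$, the zeros of $\mathcal{I}$ are the points where $\prod_{i=0}^5(z-k_i)$ is even in $z$, and these form the subspaces of opposite pairs. At a generic point of each subspace the $k_i$ are distinct, so $d\sigma_1$, $d\sigma_3$ and $d\sigma_5$ are independent. Being unmixed and generically reduced, $\mathcal{I}$ is radical, and we have just seen that $Q_5$ vanishes on its zeros. For $m\geq7$ we use \eqref{cong}, which gives $P_nQ_m\in\mathcal{I}$ for all odd $n$. By Newton's identities, the common zeros of all the $P_n$ are again the points where $k_0,\dots,k_m$ form opposite pairs, and this set has codimension $(m-1)/2\geq3$. Each associated prime of $\mathcal{I}$ therefore misses some $P_n$, and so $Q_m$ lies in every primary component of $\mathcal{I}$.

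Second, $Q_m$ vanishes on all the subspaces $k_i=k_j=0$ with $0\leq i<j\leq m$. The expression \eqref{soft1} is zero because $H$ and $Mw_x$ commute with $K$ and have commuting linear parts. For \eqref{soft2}, put $\theta=\rho'[H]$. Its terms $\theta_j$ with $j\leq m-1$ are regular, and we claim that they are divisible by $s$. This is true for $\theta_2=2k_1k_2(k_1^3+k_2^3)S(a_1,a_2)$. From $\rho'[K]=D_x\varphi$ and $[H,K]=0$ we have $\theta'[K]=D_x\varphi'[H]$, which in degree $j$ reads
\[
\Bigl( \sum_{i=1}^j k_i^{-1} \Bigr) \theta_j + \theta_{j-2}'[K_3] = s \bigl( \varphi'[H] \bigr)_j .
\]
For $j\leq m-1$ the symbol $(\varphi'[H])_j$ is a polynomial. If $s\pi$ divides $\theta_{j-2}$, then $\theta'_{j-2}[K_3]$ is a polynomial divisible by $s$. Since $\sum k_i^{-1}$ is not identically zero on $s=0$ for $j\geq4$, the claim follows by induction on even $j$. For $j=m-1$ it says that \eqref{soft2} is zero.

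Third, we count degrees. By \eqref{rec}, $Q_m$ is homogeneous of degree $m+2$ in the $k_i$. The first step then gives $Q_m\equiv P_3R\pmod\Omega$, with $R$ homogeneous of degree $m-1$. On a subspace $k_i=k_j=0$, both $Q_m$ and $\Omega$ vanish identically and $P_3$ does not, so $R$ vanishes there. The restriction of $R$ to the hyperplane $k_i=0$ is thus divisible by $m$ pairwise non-proportional linear forms, and it must be zero. Hence $k_0k_1\dotsm k_m$ divides $R$, and $R=0$. The induction is complete.

We have obtained commuting symmetries $H^{(n)}$. By homogeneity, $H^{(n)}$ is a polynomial in the variables $p_j=D_x^jp$, $j\geq1$, with $n-1$ differentiations of $p$ in each term, and its coefficients are formal series in $p$. Let us show that these series converge. Write $F=A(w)p_1+B(p)w$, with $B$ quadratic, and put $\tilde H=D_xH^{(n)}$. The terms of the symmetry equation that are linear in the undifferentiated $w$ give
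\[
\frac{\partial \tilde H}{\partial p} \bigl( 1 + B(p) \bigr) w = 2 A \bigl( w , H^{(n)} \bigr) p_1 + 2 B ( p , \tilde H ) w - \sum_{j \geq 1} \frac{\partial \tilde H}{\partial p_j} \, \xi_j ,
\]
where $\xi_j$ is the part of $D_x^j(w+F)$ linear in $w$. Every term of $\xi_j$ contains some $p_i$ with $i\geq1$. We use induction on the number $l$ of such factors in a monomial. The coefficients $y(p)$ of the monomials of $\tilde H$ with $l$ factors satisfy a linear system that expresses all first derivatives of $y$ through $y$ and through coefficients of $H^{(n)}$ and $\tilde H$ with fewer factors. This system is holomorphic at $p=0$, and integration along the rays from the origin shows that its formal solution converges. The part of $H^{(n)}$ with $l$ factors is then recovered from $y$ and from the part with $l-1$ factors by inverting $\sum_{j\geq1}p_{j+1}\partial/\partial p_j$, which is an injective linear map with constant coefficients. So it converges as well.

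\medskip

We turn to the ZCR, still assuming (i)--(iii). The relations \eqref{known} and $J_3=J_4=0$ show that every value $Z$ of $A$ or of $S$ satisfies
\begin{equation}
\begin{gathered}
{}[ Z , C(c,d) ] = L(Zc,d) + L(Zd,c) , \\
[ Z , L(c,d) ] = C(Zc,d) - C(c,Zd) .
\end{gathered}
\label{str}
\end{equation}
Recall the Tits--Kantor--Koecher construction \cite{Me}. For a Jordan triple system $V$, let $\mathfrak{g}_0$ be the Lie algebra of pairs of matrices $(Z^+,Z^-)$ such that $[Z^\pm,W(c,d)]=W(Z^\pm c,d)+W(c,Z^\mp d)$, and let $V^\pm$ be two copies of $V$. Then $\mathfrak{g}=V^-\oplus\mathfrak{g}_0\oplus V^+$ is a Lie algebra with $[a^\pm,b^\pm]=0$ and
\[
[ ( Z^+ , Z^- ) , a^\pm ] = ( Z^\pm a )^\pm , \qquad [ a^+ , b^- ] = \bigl( W(a,b) , - W(b,a) \bigr) .
\]
By \eqref{str}, the pair $\hat Z=(Z,-Z)$ lies in $\mathfrak{g}_0$ when $Z$ is the unit matrix or a value of $A$ or $S$. The adjoint representation of $\mathfrak{g}$ is faithful, so its elements may be regarded as matrices. For $\langle a\rangle_\pm=a^+\pm a^-$ we have
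\begin{gather*}
[ \hat Z , \langle a \rangle_\pm ] = \langle Z a \rangle_\mp , \qquad [ \langle a \rangle_- , \langle b \rangle_+ ] = 2 \hat C(a,b) , \\
[ \langle a \rangle_+ , \langle b \rangle_+ ] = 2 \bigl( L(a,b) , L(a,b) \bigr) .
\end{gather*}
Put $M=A(w)$, $z=Mp$, $Y=S(p,z)$, and
\begin{equation}
\begin{gathered}
X = \lambda \bigl( \hat 1 - \hat S(p) + \langle p \rangle_+ \bigr) , \\
T = \lambda \bigl( \hat M - \hat Y + \langle z \rangle_+ \bigr) - \langle w \rangle_- + \lambda^{-1} \hat 1 .
\end{gathered}
\label{xt}
\end{equation}
We claim that, with $\mathcal{E}=w_{xt}-w-F$,
\begin{equation}
D_t X - D_x T + [ X , T ] = \lambda \bigl( \langle \mathcal{E} \rangle_+ - 2 \hat S ( p , \mathcal{E} ) \bigr) ,
\label{zcr}
\end{equation}
so that the curvature vanishes exactly on the solutions of \eqref{sys}.

The terms with $\lambda^0$ cancel. The terms with $\lambda^1$ give the right-hand side of \eqref{zcr}, by \eqref{cl} and \eqref{id2}. Abbreviating $A=A(p)$ and $S=S(p)$ in this paragraph, we find that the terms with $\lambda^2$ vanish if
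\[
Y p = S z , \qquad [ M , S ] + 2 L(p,z) = 0 , \qquad [ S , Y ] = 0 .
\]
The first relation was noted after \eqref{id1}, and the second one follows from \eqref{str}. For the third one, we use \eqref{str} and the commutativity of the values of $A$ in two ways:
\begin{align*}
[ S , Y ] & = [ S , C(p,z) ] + [ A(p,z) , C(p) ] = L(Sp,z) + L \bigl( S z + 2 A(p,z) p , p \bigr) , \\
[ S , Y ] & = - [ A , C(p,z) ] - [ Y , C(p) ] = - L(Ap,z) - L ( A z + 2 Y p , p ) .
\end{align*}
The vector $y=Sp-Ap$ satisfies $S(p,y)=0$ by \eqref{id2}. Hence $[M,C(p,y)]=0$, which by \eqref{str} means $L(y,z)=L(My,p)$. Adding the two lines and using \eqref{id1}, we get
\[
2 [ S , Y ] = L \bigl( 2 \Delta(p,p) p - [S,M] p , \, p \bigr) = 0 ,
\]
and \eqref{zcr} is proved.

The parameter $\lambda$ cannot be removed by a gauge transformation defined near $w=0$. Such a transformation conjugates the coefficients $\chi$ of the components of $\mathcal{E}$ in \eqref{zcr}, together with their covariant derivatives $\nabla\chi=D_x\chi-[X,\chi]$ \cite{S3}. On the solution $w=0$ we have $\chi\neq0$ and $\nabla^2\chi=\lambda^2\chi$, so $\lambda^2$ is a gauge invariant. This completes the proof of the main result.

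\medskip

Let us now solve the conditions. For $N=1$, with $A=\kappa u^2$ and $S=\nu u^2$, they reduce to $\nu(\nu-\kappa)=0$. This gives the linear equation, \eqref{spe} and \eqref{mspe}, in agreement with \cite{HNW}. For $N=2$ and $w=(u,v)$, we shall prove that \emph{the system \eqref{sys} is integrable if and only if a complex linear change of $w$ turns it into two uncoupled integrable scalar equations or into one of the systems \eqref{l1}--\eqref{l7}.} In the first three of them, $q(w)$ is either $u^2+v^2$ or $u^2$:
\begin{align}
w_{xt} & = w + \bigl( q(w) w_x \bigr)_x ,
\label{l1} \\
w_{xt} & = w + \bigl( q(w) w_x \bigr)_x - q(w_x) w ,
\label{l2} \\
w_{xt} & = w + q(w) w_{xx} + q(w,w_x) w_x .
\label{l3}
\end{align}
In the remaining ones, each line within a brace gives a separate system:
\begin{gather}
\begin{gathered}
u_{xt} = u + ( u^2 + v^2 ) u_{xx} + 2 u u_x^2 , \\
v_{xt} = v + ( u^2 + v^2 ) v_{xx} + 2 v v_x^2 ;
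\end{gathered}
\label{l4} \\[4pt]
u_{xt} = u + ( u^2 u_x )_x , \qquad v_{xt} = v +
\begin{cases}
( u^2 v )_{xx} , \\
u^2 v_{xx} ;
\end{cases}
\label{l5} \\[4pt]
u_{xt} = u + u ( u u_x )_x , \qquad v_{xt} = v +
\begin{cases}
( u^2 v_x )_x + ( 2 u u_{xx} + u_x^2 ) v , \\
( u^2 v_x )_x + u_x^2 v , \\
\bigl( u ( u v )_x \bigr)_x ;
\end{cases}
\label{l6} \\[4pt]
u_{xt} = u , \qquad v_{xt} = v + c_1 u^2 u_{xx} + c_2 u u_x^2 \quad ( c_1 , c_2 \text{ arbitrary} ) .
\label{l7}
\end{gather}

Two remarks will be used in the proof. For any quadratic form $q$, the products
\begin{equation}
q(a,b) c + q(b,c) a - q(a,c) b \qquad \text{and} \qquad q(a,b) c + q(b,c) a
\label{std}
\end{equation}
are standard Jordan triple products \cite{Me}. Also, if two entries of $S$ are non-proportional binary forms, then their Jacobian is nonzero and $S(a,\cdot)$ is injective for generic $a$. In that case \eqref{id2} becomes
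\begin{equation}
S(a) b = A(a,b) a .
\label{inj}
\end{equation}
We distinguish three cases, according to the values of $A$.

In the first case, some value $M$ of $A$ has distinct eigenvalues $\mu_1,\mu_2$. In its eigenbasis, (i) allows a nonzero component of the symbol $F$, with output index $i_0$ and input indices $i_1,i_2,i_3$, only if $\mu_{i_0}s=\sum_j\mu_{i_j}k_j$ identically. All four indices must then coincide. The system is uncoupled, and the conditions split into those for the two scalar equations.

In the second case, all values of $A$ are scalar, $A(a)=q(a)$, and (i) holds automatically. If $S=0$, we have the linear system or \eqref{l1}, with the first product \eqref{std}. If \eqref{inj} holds and $S\neq0$, we have \eqref{l3}, with the second product \eqref{std}. Otherwise $S(a)=h(a)Z$, with a nonzero quadratic form $h$ and a nonzero constant matrix $Z$. Then \eqref{id2} says that $q(a,b)=h(a,Zb)$, and in particular $Z$ is symmetric with respect to $h$. Put $\Theta(a,b)c=h(b,c)a-h(a,c)b$. The $2\times2$ matrices $\Theta$ and $\Theta Z$ are traceless, so the Cayley--Hamilton theorem gives
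\[
L = \Theta Z + Z \Theta = ( \operatorname{tr} Z ) \, \Theta .
\]
Suppose that $\operatorname{tr}Z\neq0$. Since $Z$ commutes with $C(c)$, \eqref{str} gives $\Theta(Zc,c)=0$. But $\Theta(a,b)$ is $\det(a,b)$ times a nonzero matrix, so $Z$ is scalar. This is the system \eqref{l2}, whose product is twice the first product \eqref{std}. Suppose now that $\operatorname{tr}Z=0$. Then $L=0$ and both sides of \eqref{jts} vanish, so all these systems are integrable. If $Z$ is diagonalizable, we may take $Z=\operatorname{diag}(1,-1)$ and $h=u^2-v^2$ or $h=u^2$. The former choice is \eqref{l4} in the variables $(u\pm v)/\sqrt2$, and the latter is the second system \eqref{l6}. If $Z$ is nilpotent, we may take $Z(u,v)=(0,u)$ and $h=2uv$ or $h=u^2$. These choices give the second system \eqref{l5} and a system \eqref{l7}, respectively.

In the third case, some value of $A$ is not diagonalizable. By (i), in a suitable basis, $(0,u_x)$ is then a symmetry. For the evolutionary derivation $\delta$ with $\delta u=0$ and $\delta v=u_x$, the components of $F$ must satisfy $\delta F^1=0$ and $\delta F^2=D_xF^1$. Apply $\delta$ to the ten admissible monomials that contain $v$. Its kernel on their span is generated by $\omega=u(u_xv_x-u_{xx}v)$. Its image does not contain $D_x\omega$, because $uu_xv_{xx}$ and $uu_{xxx}v$ have equal coefficients in every element of the image and opposite ones in $D_x\omega$. Consequently,
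\begin{gather*}
F^1 = \kappa_1 ( u^2 u_x )_x - \nu_1 u u_x^2 , \\
F^2 = ( F^1 )'[v] + \mu \omega + \kappa_2 ( u^2 u_x )_x - \nu_2 u u_x^2 ,
\end{gather*}
which corresponds to
\begin{gather*}
A(w) =
\begin{pmatrix}
\kappa_1 u^2 & 0 \\
( 2 \kappa_1 - \mu ) u v + \kappa_2 u^2 & \kappa_1 u^2
\end{pmatrix} , \\
S(w) =
\begin{pmatrix}
\nu_1 u^2 & 0 \\
2 ( \nu_1 - \mu ) u v + \nu_2 u^2 & ( \nu_1 - \mu ) u^2
\end{pmatrix} .
\end{gather*}
All such systems satisfy (i). If $\nu_1\neq\mu$, then \eqref{inj} gives $\mu=0$ and $\nu_i=\kappa_i$. The system is the modified SPE for $u+\epsilon v$, where $\epsilon^2=0$, with an invertible coefficient $\kappa_1+\epsilon\kappa_2$ that can be scaled out. This is the first system \eqref{l6}, and it inherits the conditions from the scalar case. If $\nu_1=\mu$, then \eqref{id2} reads $\nu_i(\nu_1-\kappa_1)=0$ for $i=1,2$. For $\kappa_1=0$ we get \eqref{l7}, where every term of \eqref{jts} vanishes. For $\kappa_1\neq0$ and $\nu_1=\nu_2=0$ we get the SPE for $u+\epsilon v$, which is the first system \eqref{l5}. There remains $\kappa_1=\nu_1=\mu\neq0$. We scale this constant to $1$, and we make $\kappa_2=0$ by adding a multiple of $u$ to $v$. For the standard basis $e_1,e_2$, the relation \eqref{str} with $Z=C(e_1)$ and $c=d=e_1$ gives $\nu_2L(e_1,e_2)=0$. Since $L(e_1,e_2)e_1=-e_2/2$, we must have $\nu_2=0$. The product is then the second one of \eqref{std} with $q=u^2$, and the system is the third one of \eqref{l6}. The classification is complete.

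Most of this list has appeared before. The system \eqref{l1} is that of \cite{DMH,M1} for $q=u^2+v^2$, and it is the rescaled YZS for $q=u^2$. The systems \eqref{l2} and \eqref{l4} are due to Matsuno \cite{M2} and Feng \cite{F1}. The first systems in \eqref{l5} and \eqref{l6} are the perturbed scalar equations, the former being found in \cite{PKB}. The second ones arise by linearizing \eqref{l4} about $v=0$ and $v=u$. The family \eqref{l7} is solved by two linear integrations. For the YZS in the form \eqref{yzs}, the representation
\begin{gather*}
\hat 1 \mapsto \frac12 \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} , \\
w^+ \mapsto \frac12 \begin{pmatrix} 0 & u + \epsilon v \\ 0 & 0 \end{pmatrix} , \qquad
w^- \mapsto \frac12 \begin{pmatrix} 0 & 0 \\ u - \epsilon v & 0 \end{pmatrix}
\end{gather*}
and the change $\lambda\mapsto2\lambda$ turn \eqref{xt} into the ZCR of \cite{BS1}. The opposite signs of $\epsilon v$ are the ones that Brunelli and Sakovich had to correct in the spectral problem of \cite{YZ}.

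We are not aware of an earlier appearance of \eqref{l3}, or of the third system \eqref{l6}, which follows from \eqref{l3} with $q=u^2$ when $v_x$ is taken as the new $v$. The pair \eqref{l1}, \eqref{l3} parallels the two known vector versions of the modified KdV and sine-Gordon equations \cite{An}. The criterion also shows that \eqref{l3} extends to the integrable system
\begin{equation}
w_{xt} = w + ( w w^\dagger ) w_{xx} + ( w_x w^\dagger ) w_x
\label{quat}
\end{equation}
for a real, complex or quaternionic row $w$ of any length, regarded as a system for its real components. Indeed, $A(a)=aa^\dagger$ is scalar, $S(a)b=ba^\dagger a$, and $\{a,b,c\}=ab^\dagger c+cb^\dagger a$ is the Jordan product of rectangular matrices. The vector $y=S(a)b-A(a,b)a=\frac12(ba^\dagger-ab^\dagger)a$ satisfies $a^\dagger y+y^\dagger a=0$, which is \eqref{id2}.

\medskip

Finally, consider the systems that come from fiber optics \cite{PKB},
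\begin{equation}
w_{xt} = w + \bigl( f(w) \bigr)_{xx} ,
\label{opt}
\end{equation}
with a homogeneous cubic map $f$ and any $N$. Here $A$ is the Jacobian matrix of $f$, the vector $A(a,b)c$ is totally symmetric, and $S=L=0$. By \eqref{id1}, integrability requires that the values of $A$ commute. If they do, then $A(a,Mb)c=A(a,c)Mb=MA(a,b)c$, so that $\Delta=0$ and all the conditions hold. Thus \emph{the system \eqref{opt} is integrable if and only if the Jacobian matrices of $f$ at different points commute.} If $f$ is the gradient of a real quartic form, these matrices are real and symmetric, and in an integrable case one rotation diagonalizes all of them. Such a system is therefore integrable only when it can be uncoupled.

For \eqref{iso1}, the values of $A$ span all symmetric matrices. For \eqref{iso2}, they span $\operatorname{diag}(3,1)$ and the strictly lower triangular matrices. In neither case do they commute, so \emph{the systems \eqref{iso1} and \eqref{iso2} are not integrable.} Degenerate higher symmetries do not exist for them either. The scaling $(x,t,w)\mapsto(cx,t/c,cw)$ splits any symmetry into homogeneous ones, with $G_1=k_1^n\Lambda a_1$ and integer $n$. The denominator of $G_3$ contains only $s$ and the $k_i$, so \eqref{rec} forces $[G_1,K_3]$ to vanish at $k_1+k_2=0$. By \eqref{r}, this means that
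\[
[ \Lambda , A(a,b) ] = \alpha^n \bigl( A ( \Lambda a , b ) + (-1)^n A ( a , \Lambda b ) \bigr)
\]
for all $\alpha\neq0$. If $n=0$, this says that $\Lambda w$ is itself a symmetry. If $n\neq0$, then $\Lambda$ commutes with all values of $A$ and is scalar for both systems, so that $\Lambda=0$ or $n=\pm1$. A symmetry is determined by its linear part. Hence all symmetries of \eqref{iso1} and \eqref{iso2}, in the sense defined above, are combinations of the translations $w_x$, $w_t$ and linear point symmetries. For these two systems the Painlev\'{e} test of \cite{S1} and the symmetry test disagree.

In summary, the identities \eqref{jts}, \eqref{id1} and \eqref{id2} characterize the integrable systems \eqref{sys} with any number of components, and they provide each such system with a commuting hierarchy and a ZCR. For two components, the coupled cases reduce to the twelve systems \eqref{l1}--\eqref{l6} and the elementary family \eqref{l7}. Systems in which the linear term $w$ is multiplied by a non-scalar matrix remain outside this classification, and so do symmetries that are nonlocal, singular at $w=0$, or explicitly dependent on $x$ and $t$.

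\end{document}
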